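\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{geometry}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\wti}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\can}{can}
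\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\MHS}{MHS}
\DeclareMathOperator{\Perv}{Perv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Intersection spaces and mixed Hodge modules]{Intersection spaces, mixed Hodge modules\\ and the decomposition of nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banagl, Budur and Maxim realized the intersection space cohomology of a projective hypersurface with an isolated singularity by a perverse sheaf. For local monodromy semisimple in the eigenvalue $1$, they proved that this sheaf is self-dual and splits off the nearby cycles. We prove a decomposition theorem with no assumption on the singularities, the monodromy or the total space. For every smoothing of a reduced projective variety, a unipotent change of the Hodge filtration turns the nearby cycles into an orthogonal sum of self-dual mixed Hodge modules, indexed by supports. The principal summand satisfies Poincar\'e duality and hard Lefschetz, and is unique up to a change of the same kind. It computes intersection space cohomology for isolated complete intersection singularities, and in a range of degrees for equisingular non-isolated ones. We then show that the change of filtration cannot be omitted, and that no natural choice exists. In every dimension $n\geq 3$ there is an equisingular family of hypersurfaces whose middle intersection space cohomology, together with its two canonical maps, is neither a local system nor, even locally, a variation of mixed Hodge structure.
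\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

A conifold transition joins two Calabi--Yau threefolds through a nodal one. One of them resolves the nodes, and the other smooths them. The cycles which shrink on the two sides carry the branes that become massless in type IIA and in type IIB string theory, respectively. Intersection cohomology of the nodal threefold records the first kind. To record the second kind, Banagl \cite{Ba} attached to a space $X$ with isolated singularities its {\it intersection space} $IX$, whose reduced rational cohomology satisfies Poincar\'e duality. We write $HI^*(X)=H^*(IX;\bQ)$.

Mirror symmetry is expected to exchange resolutions and smoothings, so theorems on intersection cohomology should have counterparts for $HI^*$. The central one is the decomposition theorem \cite{BBD,Sa1}. The direct image of the constant sheaf under a resolution is a sum of pieces indexed by their supports, the piece with full support is the self-dual intersection complex, and all this holds for Hodge modules. For a smoothing $\pi:\wti X\to\Delta$ of an $n$-dimensional variety $X$, the role of the direct image is played by the nearby cycle complex $\Psi=\psi_\pi\bQ_{\wti X}[n]$.

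Building on \cite{BM}, Banagl, Budur and Maxim \cite[Thm.~3.2]{BBM} obtained such a counterpart for a projective hypersurface $X$ with one singular point, with $\wti X$ smooth; see also the survey \cite{Mx}. They defined a quotient $\cI\cS_X$ of $\Psi$ which underlies a mixed Hodge module and has the Betti numbers of $IX$ below the top degree. Assuming that the local monodromy is semisimple in the eigenvalue $1$, they showed that $\cI\cS_X$ is self-dual and a direct summand of $\Psi$. Their last remark points to another candidate, a self-dual perverse sheaf defined by a zig-zag (compare \cite{R1}), whose relation to Hodge theory was left open.

Mixed Hodge structures on intersection space cohomology were later constructed by Klimczak \cite{K}, through rational homotopy theory, and by Agust\'in and Fern\'andez de Bobadilla \cite{AB}, through complexes which in general are not perverse. Agust\'in, Essig and Fern\'andez de Bobadilla \cite{AEB} obtained self-dual complexes of this kind when the link bundles are compatibly trivialized. These works treat one variety at a time and do not decompose nearby cycles. Hodge modules attached to nodal degenerations are studied in \cite{R2}.

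In this paper we allow any smoothing of any reduced projective variety. We define the {\it principal summand} $\cS$ of $\Psi$ by discarding all indecomposable summands supported on the singular locus $\Sigma$. It need not split off the nearby cycle mixed Hodge module $\Psi^H$. Our main result, Theorem \ref{main}, says that it does so after the Hodge filtration is moved by a unipotent automorphism $g$ of $\Psi\otimes\bC$ which is the identity on $\Gr^W$:
\[
\Psi^H_g\;=\;\cS^H\oplus\bigoplus_{Z\subset\Sigma}\cC^H_Z .
\]
The sum is orthogonal, and every term is a self-dual mixed Hodge module. The module $\cS^H$ is unique up to a change of the same kind, so the Hodge structures $\Gr^W\bH^*(X;\cS^H)$ do not depend on any choice. For isolated complete intersection singularities, $\cS$ is the sheaf defined by the zig-zag just mentioned, and it computes $HI^*(X)$ compatibly with the maps
\begin{equation}\label{twomaps}
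H^k(X)\lra HI^k(X)\lra H^k(X\setminus\Sigma).
\end{equation}
If $\wti X$ is smooth and $X$ is equisingular along a smooth $\Sigma$ of any dimension, the complement of $\cS$ is the image of $T-1$ on the vanishing cycles, as in \cite{BBM}, whatever the monodromy $T$. For finite $\Sigma$ this last statement is linear algebra. In general it rests on a semisimplicity property of vanishing cycles along compact strata (Lemma \ref{semisimple}).

One would like more: a splitting with $g=1$, or at least a mixed Hodge structure on $HI^n(X)$ which makes (\ref{twomaps}) morphisms and depends naturally on $X$. Our second group of results shows that both are impossible, already for the hypersurfaces considered in \cite{BBM}. By Proposition \ref{equiv}, semisimplicity in the eigenvalue $1$ is necessary for $\cI\cS_X$ to be self-dual, for it to split off, and for $g=1$ to work for every coordinate on the disc. Theorem \ref{nogo} gives, for each $n\geq3$, an equisingular family of hypersurfaces with one singular point over which (\ref{twomaps}), for $k=n$, cannot be made into a diagram of variations of mixed Hodge structure on any open set. Nor can it be made into a diagram of local systems after any dominant base change. For a very general member, $g=1$ fails for every smoothing with smooth total space. In this respect intersection space cohomology does not mirror intersection cohomology.

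Several ideas come from elsewhere. Singling out a summand by the Krull--Schmidt theorem follows what McNamara and Hone--Williamson did for resolutions, see \cite{HW}. A precedent for lifting indecomposable perverse sheaves to mixed Hodge modules is the treatment of projective objects in \cite[\S4.5]{BGS}. Our obstruction is that of Grothendieck's {\it extensions panach\'ees} \cite{G}, whose self-dual version is studied in \cite{Be}; related obstructions along strata appear in \cite{AB}. The plane curve in Section \ref{natural} is a three-branch version of A'Campo's example \cite{A}, and it is globalized in the spirit of Scherk \cite{Sc}.

\section{Prerequisites}\label{prereq}

Coefficients are rational unless otherwise stated, and $\cD$ denotes Verdier duality.

\subsection{Smoothings and nearby cycles}\label{nearby}
Let $X$ be a reduced complex projective variety of pure dimension $n$. Let $i:\Sigma\hookrightarrow X$ be its singular locus and $j:X^\circ\hookrightarrow X$ the complement. A {\it smoothing} of $X$ is a flat projective morphism $\pi:\wti X\to\Delta$ to a disc, with scheme-theoretic fiber $X$ over $0$ and smooth fibers $X_s$ for $s\neq0$. We call it {\it regular} if $\wti X$ is a manifold.

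The complex $\Psi=\psi_\pi\bQ_{\wti X}[n]$ is perverse. If $F_x$ is the Milnor fiber at $x$, then
\[
\bH^{k-n}(X;\Psi)=H^k(X_s),\qquad \cH^{k-n}(\Psi)_x=H^k(F_x).
\]
By \cite{Sa1,Sa3}, $\Psi=\rat\Psi^H$ for a mixed Hodge module $\Psi^H$ with $j^*\Psi^H=\bQ^H_{X^\circ}[n]$. The cup product on the nearby fibers induces an isomorphism of mixed Hodge modules
\[
q:\Psi^H\overset{\sim}{\lra}\cD\Psi^H(-n),
\]
which is symmetric up to sign; see \cite[5.2.3]{Sa1}, \cite{Sa2} and \cite[2.6]{Sa3}. We write $T$ for the monodromy and $N$ for the logarithm of its unipotent part. A subscript $1$ denotes the generalized eigenspace for the eigenvalue $1$.

For $K\in\Perv(X)$, let $K^!=i_*{}^p\cH^0i^!K$ be the largest subobject and $K^*=i_*{}^p\cH^0i^*K$ the largest quotient supported on $\Sigma$. Let
\[
\beta_K:K^!\lra K\lra K^*
\]
be the composition. If $\pi$ is regular, then $\Phi=\phi_\pi\bQ_{\wti X}[n]$ is perverse and supported on $\Sigma$, and there are exact sequences
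\begin{equation}\label{canvar}
0\to\bQ_X[n]\to\Psi\overset{\can}{\lra}\Phi\to0,\qquad
0\to\Phi\overset{\var}{\lra}\Psi\to\cD(\bQ_X[n])\to0 .
\end{equation}
A perverse sheaf $C$ supported on $\Sigma$ has $\Hom(\bQ_X[n],C)=\bH^{-n}(X;C)=0$. This and its dual give
\begin{equation}\label{beta}
\Psi^!=\Phi=\Psi^*,\qquad \beta_\Psi=\can\circ\var=T-1 .
\end{equation}
For mixed Hodge modules, $\var$ is replaced on the unipotent part by $\Var:\Phi_1(1)\to\Psi_1$, which has the same image and satisfies $\can\circ\Var=N$.

For the comparison with intersection spaces we consider two situations.
\begin{itemize}
\item[(I)] $X$ has only isolated local complete intersection singularities.
\item[(E)] $\pi$ is regular, $\Sigma$ is smooth of pure dimension, and $\{X^\circ,\Sigma\}$ is a Whitney stratification.
\end{itemize}
In both cases put $m=\dim\Sigma$ and $c=n-m$. The complex $\Psi$ is constructible for $\{X^\circ,\Sigma\}$; in case (E) this holds because Whitney's conditions imply Thom's \cite{BMM}. For $x\in\Sigma$, the reduced cohomology of $F_x$ is concentrated in degree $c$, and the link of $\Sigma$ at $x$ is a closed $(c-2)$-connected manifold of dimension $2c-1$, see \cite{Mi,Ha}. So $\cL:=i^*Rj_*\bQ_{X^\circ}$ has cohomology only in degrees $0$, $c-1$, $c$ and $2c-1$.

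\subsection{Intersection spaces and blended factorizations}\label{blend}

\begin{df}
A {\it blended factorization} of a morphism $\rho:A\to A'$ in an abelian category is a factorization $A\overset{a}{\to}H\overset{b}{\to}A'$ of $\rho$ in which $a$ is a monomorphism, $b$ is an epimorphism, and $\Ker b\subset\im a$.
\end{df}

For vector spaces, a blended factorization is unique up to isomorphism. Indeed, lifting a complement $C$ of $\im\rho$ identifies $H$ with $A\oplus C$. In general there is an obstruction to existence. Call $\rho$ {\it formal} if the complex $[A\to A']$ is isomorphic in the derived category to the sum of its shifted cohomology objects. Equivalently, its Yoneda class in $\Ext^2(\Cok\rho,\Ker\rho)$ is zero.

\begin{lem}\label{formal}
(a) A morphism with a blended factorization is formal.

\noindent(b) For subobjects $H_1,H_2\subset H$, the morphism $H_1\to H/H_2$ is formal if and only if $H_2\to H/H_1$ is formal.
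\end{lem}

\begin{proof}
(a) The complex $[A\overset{a}{\to}H]$ has $\Cok a$ as its only cohomology. The map $(1,b)$ from it to $[A\to A']$ induces an isomorphism $\Cok a\simeq\Cok\rho$, so it splits the truncation triangle.

(b) Both complexes are quasi-isomorphic to $[H_1\oplus H_2\to H]$.
\end{proof}

Assume (I) and $n\geq3$. Removing open cone neighborhoods of the singular points leaves a compact manifold $\Omega$, whose boundary $L$ is the union of the links. Choose a map $L_{<n}\to L$ which is an isomorphism on homology in degrees $<n$, from a space with no homology in degrees $\geq n$. The intersection space $IX$ is the mapping cone of $L_{<n}\to\Omega$, see \cite{Ba}. Thus $HI^k(X)=H^k(\Omega,L_{<n})$ for $k>0$. For $k\geq2$ we have $H^k(\Omega,L)=H^k_c(X^\circ)=H^k(X)$, which defines the maps (\ref{twomaps}). The exact sequences of the triple $(\Omega,L,L_{<n})$ and of the pair $(\Omega,L_{<n})$ give:
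\begin{equation}\label{HI}
\begin{cases}
H^k_c(X^\circ)\to HI^k(X)\ \text{ is an isomorphism for } 0<k<n,\\
H^n(X)\to HI^n(X)\to H^n(X^\circ)\ \text{ is a blended factorization},\\
HI^k(X)\to H^k(X^\circ)\ \text{ is an isomorphism for } k>n.
\end{cases}
\end{equation}

In case (E) we use the definition of \cite{AB}. An {\it intersection space complex} of middle perversity is a constructible complex $\cI$ extending $\bQ_{X^\circ}$, such that $\cH^k(i^*\cI)=0$ for $k<c$ and $\cH^k(i^*\cI)\to\cH^k(\cL)$ is an isomorphism for $k\geq c$. For general varieties with two strata such a complex need not exist \cite{AB}.

\subsection{Twists of mixed Hodge modules}\label{twists}
Let $M,M'$ be mixed Hodge modules on an algebraic variety. The space
\[
H(M,M'):=\Hom(\rat M,\rat M')
\]
is the degree zero hypercohomology of the internal Hom, which has no hypercohomology in negative degrees. So it is a graded-polarizable mixed Hodge structure, and the adjunction between tensor product and internal Hom \cite[\S2]{Sa4} gives
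\begin{equation}\label{adj}
\Hom_{\MHM}(V\otimes M,M')=\Hom_{\MHS}(V,H(M,M'))
\end{equation}
for every graded-polarizable mixed Hodge structure $V$. In particular, the evaluation $H(M,M')\otimes M\to M'$ is a morphism of mixed Hodge modules. It follows from (\ref{adj}) that composition, restriction to a Zariski open subset, and $\cD:H(M,M')\to H(\cD M',\cD M)$ are morphisms of mixed Hodge structures. Put
\[
\Fil(M,M'):=F^0H(M,M')_\bC\cap W_0H(M,M')_\bC .
\]
These spaces are stable under composition and duality. By (\ref{adj}), the morphisms $M\to M'$ are exactly the rational elements of $\Fil(M,M')$.

We write $I^{p,q}$ for Deligne's bigrading of a mixed Hodge structure. It is functorial and compatible with tensor products, hence with composition. In the algebra $E=H(M,M)$, the subspace $W_{-1}E$ is a nilpotent ideal of $W_0E$, so $1+W_{-1}E_\bC$ is a unipotent group.

\begin{lem}\label{twist}
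For $g\in1+W_{-1}E_\bC$ there is a mixed Hodge module $M_g$ with $\rat M_g=\rat M$ and the following properties.
\begin{itemize}
\item[(a)] For every $M'$, we have $a\in\Fil(M_g,M')$ if and only if $ag\in\Fil(M,M')$. In particular, $g\in\Fil(M,M_g)$ and $g^{-1}\in\Fil(M_g,M)$.
\item[(b)] The identity of $\rat M$ induces isomorphisms $\Gr^WM\simeq\Gr^WM_g$ of Hodge modules and $\Gr^W\bH^k(M)\simeq\Gr^W\bH^k(M_g)$ of Hodge structures.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ be the space $E$ with its weight filtration and the Hodge filtration $g\cdot F^\bullet E_\bC$. Left multiplication by $g$ is the identity on $\Gr^WE_\bC$. So $P$ is a graded-polarizable mixed Hodge structure, and right multiplication $P\otimes E\to P$ is a morphism. Define
\[
M_g:=P\otimes_EM=\Cok\big(P\otimes E\otimes M\to P\otimes M\big),
\]
the arrow being the difference of the two actions. Since $\rat$ is exact, $\rat M_g=\rat M$.

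By (\ref{adj}), the projection $P\otimes M\to M_g$ gives a morphism $P\to H(M,M_g)$, which is the identity of $E$. Composition therefore gives an injective morphism of mixed Hodge structures
\[
H(M_g,M')\lra\Hom_\bQ(P,H(M,M')),\qquad a\mapsto(e\mapsto ae).
\]
By strictness, $a\in\Fil(M_g,M')$ if and only if left multiplication by $a$ sends $W_kE_\bC=gW_kE_\bC$ into $W_k$ and $gF^pE_\bC$ into $F^p$, for all $k$ and $p$. This says that $ag\in\Fil(M,M')$, and (a) follows.

The epimorphisms $P\otimes M\to M_g$ and $E\otimes M\to M$ have the same underlying map and are strict for $W$. So $M$ and $M_g$ have the same weight filtration. Now apply $\Gr^W$ to the first epimorphism, and use that $1\in\Gr^W_0P=\Gr^W_0E$ is a Hodge class. This gives the first isomorphism in (b). The same argument applies to $P\otimes\bH^k(M)\to\bH^k(M_g)$.
\end{proof}

We call $M_g$ a {\it twist} of $M$. By strictness, its Hodge filtration is $gF^\bullet M$. We also need a standard fact about idempotents. In an algebra with an anti-involution $\dagger$, a {\it self-adjoint system} is a finite family of orthogonal idempotents $e_k=e_k^\dagger$ with sum $1$.

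\begin{lem}\label{idem}
Let $R$ be a $\bQ$-algebra with an anti-involution $\dagger$, and $J$ a $\dagger$-stable nilpotent ideal. Every self-adjoint system in $R/J$ lifts to one in $R$. Two lifts $(e_k)$ and $(e'_k)$ satisfy $e_k=ge'_kg^{-1}$ for some $g\in1+J$ with $g^\dagger g=1$.
\end{lem}

\begin{proof}
Given $\bar e_1,\dots,\bar e_r$, lift $\sum k\bar e_k$ to a self-adjoint $x\in R$. Then $\prod(x-k)$ is nilpotent. The spectral projectors of $x$ are rational polynomials in $x$, and they form the required lift.

Given two lifts, $v=\sum e_ke'_k$ lies in $1+J$ and satisfies $e_kv=ve'_k$. Applying $\dagger$ shows that $v^\dagger v$ commutes with each $e'_k$. Take $g=v(v^\dagger v)^{-1/2}$, where the root is given by the finite binomial series.
\end{proof}

\subsection{Vanishing cycles and nilpotent orbits}\label{orbits}
For a germ $f:(\bC^{n+1},0)\to(\bC,0)$ with an isolated critical point and Milnor fiber $F_f$, let $V(f)=H^n(F_f)_1$, with the mixed Hodge structure of the vanishing cycles. We use two known facts.
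\begin{itemize}
\item[(N1)] In an algebraic family of such germs with constant Milnor number over a smooth variety, the $V(f)$ form an admissible variation of mixed Hodge structure. It is given by the vanishing cycles of the total function \cite{Sa3}.
\item[(N2)] An admissible variation with unipotent monodromy on $(\bC^*)^r\times\bC^l$ is a nilpotent orbit. That is, the monodromy logarithms $N_k$ have type $(-1,-1)$, and in a flat frame the Hodge filtration over $u_k=e^{2\pi\sqrt{-1}w_k}$ is $\exp(\sum w_kN_k)F^\bullet$ for a fixed $F^\bullet$. This follows from the equivalence between such variations and mixed Hodge representations of the fundamental group \cite{HZ}.
\end{itemize}
The sign convention for monodromy logarithms will play no role.

\begin{lem}\label{unit}
If $v$ is a unit, then $V(vf)$ is isomorphic, compatibly with $N$, to $V(f)$ with the Hodge filtration $e^{\kappa N}F^\bullet$, where $\kappa=\pm\log v(0)/2\pi\sqrt{-1}$.
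\end{lem}

\begin{proof}
By finite determinacy we may take $f$ and $v$ to be polynomials. The germs $\lambda\big(1+\sigma(v/v(0)-1)\big)f$, for $(\lambda,\sigma)\in\bC^*\times\bC$, have the same zero set and hence the same Milnor number. The monodromy in $\lambda$ is $T^{-1}$. Now apply (N1) and (N2).
\end{proof}

The next lemma replaces the assumption on the monodromy when $\Sigma$ has positive dimension.

\begin{lem}\label{semisimple}
In case (E), the perverse sheaf $\Phi_1$ is semisimple.
\end{lem}

\begin{proof}
We have $\Phi_1=i_*\cV[m]$ for a variation of mixed Hodge structure $(\cV,W,F^\bullet)$ on $\Sigma$. Since $\bQ^H_{\wti X}[n+1]$ is a polarized Hodge module, there is a flat form $Q$ on $\cV$ for which every fiber is a mixed Hodge structure polarized by $N$, see \cite[\S5.2]{Sa1}. This means that $W$ is the shifted monodromy filtration of $N$, and that the forms $Q(\cdot,N^k\cdot)$ polarize the primitive parts. Let $D$ be the associated period domain, an open subset of its compact dual $\check D$. We claim that for $y\gg0$ the filtration $e^{\sqrt{-1}yN}F^\bullet$ lies in $D$ at every point of $\Sigma$.

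Over a small ball in $\Sigma$, complete $N$ to a flat real $\mathfrak{sl}_2$-triple in the Lie algebra of $Q$. Let $Y$ be its semisimple element, so that $[Y,N]=-2N$ and $Y$ splits $W$. Let $\hat F^\bullet$ be the filtration obtained from $\Gr^WF^\bullet$ through this splitting. The $F^p\cap W_k$ are subbundles, so $y^{Y/2}F^\bullet$ converges to $\hat F^\bullet$ in $\check D$ as $y\to\infty$, locally uniformly on the ball. The polarized mixed Hodge structure $(W,\hat F^\bullet)$ is split over $\bR$, so $e^{\sqrt{-1}N}\hat F^\bullet\in D$ by \cite[Lemma 3.12]{CKS}. Finally,
\[
y^{Y/2}e^{\sqrt{-1}yN}F^\bullet=e^{\sqrt{-1}N}y^{Y/2}F^\bullet ,
\]
and $y^{Y/2}$ preserves $D$. This proves the claim near each point, and hence on the compact space $\Sigma$.

As $N$ is flat, $e^{\sqrt{-1}yN}F^\bullet$ is holomorphic and satisfies Griffiths transversality. So $\cV$ underlies a polarized variation of pure Hodge structure on the projective manifold $\Sigma$. The local system of such a variation is semisimple \cite[\S1]{D2}.
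\end{proof}

\section{Main results}

\subsection{Construction}\label{cons}
The category $\Perv(X)$ has finite length, so the Krull--Schmidt theorem holds in it. Write $\Psi$ as a sum of indecomposable objects. For a closed subset $Z\subset X$, let $\Psi_Z$ be the sum of those whose support is exactly $Z$. Then $\Psi=\bigoplus_Z\Psi_Z$, and each $\Psi_Z$ is well defined up to isomorphism.

\begin{df}
The {\it principal summand} of the smoothing $\pi$ and its {\it singular part} are
\[
\cS:=\bigoplus_{Z\not\subset\Sigma}\Psi_Z,\qquad \cC:=\bigoplus_{Z\subset\Sigma}\Psi_Z .
\]
A {\it Hodge lift} of $\cS$ is a mixed Hodge module $M$ with $\rat M\simeq\cS$ and $j^*M\simeq\bQ^H_{X^\circ}[n]$.
\end{df}

Thus $\cS$ is the smallest direct summand of $\Psi$ extending $\bQ_{X^\circ}[n]$. It is indecomposable if $X$ is irreducible. Applied to the direct image under a resolution, the same recipe gives the intersection complex.

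\subsection{Main theorem}

\begin{thm}\label{main}
Let $\pi$ be any smoothing of a reduced projective variety $X$ of pure dimension $n$.

\smallskip\noindent
(a) There are a twist $\Psi^H_g$ of $\Psi^H$, for which $q$ is still an isomorphism of mixed Hodge modules, and a $q$-orthogonal decomposition in $\MHM(X)$
\[
\Psi^H_g=\cS^H\oplus\bigoplus_{Z\subset\Sigma}\cC^H_Z ,
\]
where $\cS^H$ is a Hodge lift of $\cS$ and $\rat\cC^H_Z\simeq\Psi_Z$.

\smallskip\noindent
(b) Each summand $M$ in (a) is self-dual, $\cD M\simeq M(n)$. There are perfect pairings and isomorphisms of mixed Hodge structures
\[
\bH^{-k}(X;M)\otimes\bH^k(X;M)\to\bQ(-n),\qquad
\eta^k:\bH^{-k}(X;M)\overset{\sim}{\lra}\bH^k(X;M)(k)
\]
for $k\geq0$, where $\eta$ is the class of a $\pi$-ample line bundle.

\smallskip\noindent
(c) Every Hodge lift of $\cS$ is isomorphic to a twist of $\cS^H$. In particular, the Hodge module $\Gr^W\cS^H$ and the Hodge structures $\Gr^W\bH^k(X;\cS^H)$ are determined by $\cS$ up to isomorphism.

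\smallskip\noindent
(d) In cases (I) and (E) we have $\Psi\simeq\cS\oplus\im\beta_\Psi$. In particular, in case (E),
\[
\Psi\simeq\cS\oplus\im(T-1:\Phi\to\Phi).
\]

\smallskip\noindent
(e) In case (I), with $X$ connected and $n\geq3$, the sheaf $\cS$ does not depend on $\pi$, and there are isomorphisms
\[
\bH^k(X;\cS[-n])\simeq HI^k(X),\qquad 2\leq k\leq2n-2,
\]
compatible with the maps (\ref{twomaps}). These maps thereby become morphisms of mixed Hodge structures. If $\Sigma$ is one point, there are isomorphisms for all $k\neq2n$.

\smallskip\noindent
(f) In case (E), with $c\geq\max(2,2m)$, there exists an intersection space complex $\cI$ on $X$ with
\[
\bH^k(X;\cS[-n])\simeq\bH^k(X;\cI),\qquad 2m+2\leq k\leq2c-2 .
\]
\end{thm}

Some comments are in order before the proof.

\begin{rem}
(i) In the situation of \cite{BBM}, with monodromy semisimple in the eigenvalue $1$, one has $\cS\simeq\cI\cS_X$ and can take $g=1$. See Proposition \ref{equiv}.

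\noindent(ii) By Lemma \ref{twist}(b), the twist changes only the extension data of the limit mixed Hodge structure on $H^*(X_s)$. So $\Gr^W\bH^{k-n}(X;\cS^H)$ is a direct summand of the weight-graded limit Hodge structure on $H^k(X_s)$.

\noindent(iii) Outside cases (I) and (E) we claim no comparison with intersection spaces, and $\cS$ can depend on $\pi$. For example, smooth two planes in $\bP^3$ by $z_0z_1=sG$, with $G$ a general quadric. At the points of the double line where $G\neq0$, the Milnor fiber is homotopy equivalent to a circle and $\beta_\Psi=0$. At the other two points it is contractible. So the stalk of $\cH^{-1}(\cS)$ on the double line vanishes exactly where $G=0$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
{\it (a)} Let $E=H(\Psi^H,\Psi^H)$. Since $q$ is symmetric up to sign, $a^\dagger=q^{-1}\cD(a)q$ is an anti-involution of $E$. It is a morphism of mixed Hodge structures.

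The Jacobson radical $J$ of $E$ is the kernel of the trace form of the regular representation. This form is a morphism $E\otimes E\to\bQ$, so $J$ is a mixed Hodge substructure. Hence $\bar E=E/J$ is a semisimple algebra in the category of mixed Hodge structures. Its center is the kernel of $\mathrm{ad}:\bar E\to\End_\bQ(\bar E)$, so it is a substructure. An element of $I^{p,q}$ with $(p,q)\neq(0,0)$ is nilpotent, while the complexified center is reduced. So the center of $\bar E$ is of type $(0,0)$.

The simple factors of $\bar E$ correspond to the isomorphism classes of indecomposable summands of $\Psi$. Let $\epsilon_Z\in\bar E$ be the sum of the units of the factors belonging to summands with support $Z$. It is a central idempotent, hence a Hodge class. Every idempotent of $E$ lifting it has image isomorphic to $\Psi_Z$. For an idempotent $e$ we have $\im e^\dagger\simeq\cD\im e$, and $\cD$ preserves supports. So $\epsilon_Z^\dagger=\epsilon_Z$.

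Let $A\subset W_0E$ be the $\dagger$-stable subalgebra of rational elements whose class in $\Gr^W_0E$ is of type $(0,0)$. We claim that each $\epsilon_Z$ lies in the image of $A$. The surjection $\Gr^W_0E\to\Gr^W_0\bar E$ of polarizable Hodge structures splits, so some element of $A$ maps to $\epsilon_Z$ modulo $W_{-1}\bar E$. The claim follows because $W_{-1}E\subset A$ maps onto $W_{-1}\bar E$. By Lemma \ref{idem}, applied to $A$ and $A\cap J$, the $\epsilon_Z$ lift to a self-adjoint system $(e_Z)$ in $A$.

The algebra $A$ is contained in $R=I^{0,0}\oplus W_{-1}E_\bC$. Here $I^{0,0}$ is a subalgebra, $W_{-1}E_\bC$ is a nilpotent ideal, and both are $\dagger$-stable. So the components $e'_Z\in I^{0,0}$ of the $e_Z$ form a second self-adjoint system. Lemma \ref{idem} gives $g\in1+W_{-1}E_\bC$ with
\[
e_Z=g\,e'_Z\,g^{-1},\qquad q=\cD(g^{-1})\,q\,g^{-1},
\]
the second equation being equivalent to $g^\dagger g=1$. We have $e'_Z\in\Fil(\Psi^H,\Psi^H)$. By Lemma \ref{twist}(a), the two equations show that
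\[
e_Z\in\Fil(\Psi^H_g,\Psi^H_g),\qquad q\in\Fil(\Psi^H_g,\cD\Psi^H_g(-n)).
\]
These elements are rational, so they are morphisms of mixed Hodge modules. Let $\cC^H_Z=\im e_Z$ for $Z\subset\Sigma$, and let $\cS^H$ be the sum of the other images. The decomposition is orthogonal because the $e_Z$ are self-adjoint. Since $j^*\Psi^H$ is pure, Lemma \ref{twist}(b) gives $j^*\cS^H=j^*\Psi^H_g\simeq\bQ^H_{X^\circ}[n]$.

\medskip
{\it (b)} By orthogonality, $q$ restricts to an isomorphism $M\simeq\cD M(-n)$. As $X$ is compact, this gives the pairings. The map $\eta^k$ is a morphism of mixed Hodge structures, and it is functorial in the underlying perverse sheaf. So it is a direct summand of the hard Lefschetz isomorphism $H^{n-k}(X_s)\to H^{n+k}(X_s)$.

\medskip
{\it (c)} The kernel of $\End(\cS)\to\End(j^*\cS)$ contains no nonzero idempotent, because $\cS$ has no summand supported on $\Sigma$. Hence this kernel is nilpotent, and so is its complexification.

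Let $M_1,M_2$ be Hodge lifts and $a_0:\rat M_1\to\rat M_2$ an isomorphism. The restriction map $H(M_1,M_2)\to H(j^*M_1,j^*M_2)\simeq H^0(X^\circ)$ has target of type $(0,0)$. As in (a), there is a rational $a\in W_0H(M_1,M_2)$ with $j^*a=j^*a_0$ whose class in $\Gr^W_0$ is of type $(0,0)$. Let $b$ be its component in $I^{0,0}$. Then $a-b\in W_{-1}$, so $j^*b=j^*a_0$ too. By the first paragraph, $a$ and $b$ are invertible. Since composition respects the bigrading, $b^{-1}\in I^{0,0}$. Thus $b^{-1}a$ lies in $1+W_{-1}H(M_1,M_1)_\bC$. Its inverse $g'$ satisfies $ag'=b\in\Fil(M_1,M_2)$. By Lemma \ref{twist}(a), $a$ is an isomorphism $(M_1)_{g'}\to M_2$. The last assertion follows from Lemma \ref{twist}(b).

\medskip
{\it (d)} Write $\beta=\beta_\Psi$. Then $\Ker\beta$ is a direct summand of $\Psi^!$, and $\im\beta$ is a direct summand of $\Psi^*$. In case (I) this is clear, because $\Sigma$ is finite. In case (E) it follows from (\ref{beta}) and Lemma \ref{semisimple}, as $T-1$ is invertible on the non-unipotent part of $\Phi$.

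Choose a complement $C$ of $\Ker\beta$ and a retraction $\Psi^*\to\im\beta$. The composition $C\to\Psi\to\im\beta$ is an isomorphism, so $\Psi=K\oplus C$ for some $K$. Then $\beta=\beta_K\oplus\mathrm{id}_C$. Comparing the lengths of the images gives $\beta_K=0$. Hence $K$ has no nonzero summand supported on $\Sigma$. We conclude that $K\simeq\cS$, that $\cC\simeq\im\beta$, and that $\beta_\cS=0$.

\medskip
{\it (e)} We first compute the stalks of $P:=\cS[-n]$, in both cases (I) and (E), assuming $c\geq2$. The complex $i^*\Psi[-n]$ has cohomology only in degrees $0$ and $c$, and $i^*\cC[-n]$ only in degree $c$. In the exact sequence
\[
\cH^c(i^!P)\lra\cH^c(i^*P)\lra\cH^c(\cL)\lra\cH^{c+1}(i^!P),
\]
the first map is $\beta_\cS=0$. By self-duality, the last term is dual to $\cH^{c-1}(i^*P)=0$. Therefore
\begin{equation}\label{stalks}
\cH^k(i^*P)\overset{\sim}{\lra}\cH^k(\cL)\ \text{ for } k=0,c,\qquad \cH^k(i^*P)=0\ \text{ otherwise}.
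\end{equation}

Now assume (I), so $c=n$. By (\ref{stalks}), the zig-zag of $\cS$ is
\[
H^{n-1}(L)\overset{\sim}{\lra}H^0(i^!\cS)\overset{0}{\lra}H^0(i^*\cS)\overset{\sim}{\lra}H^n(L).
\]
This does not involve $\pi$, and a perverse extension across finitely many points is determined up to isomorphism by its zig-zag \cite[Thm.~2.1]{MV}.

Consider the maps $j_!\bQ_{X^\circ}\to P\to Rj_*\bQ_{X^\circ}$. They lift to $D^b\MHM(X)$ by adjunction, so they induce morphisms of mixed Hodge structures. The cone of the first has cohomology $H^0(L)$ in degree $0$ and $H^n(L)$ in degree $n$. So $H^k_c(X^\circ)\to\bH^k(X;P)$ is bijective for $2\leq k<n$. For $k=n$ it is injective, and its image is the kernel of the composition $\bH^n(X;P)\to H^n(X^\circ)\to H^n(L)$. The cone of the second map has cohomology $H^{n-1}(L)$ in degree $n-1$ and $H^{2n-1}(L)$ in degree $2n-1$. So $\bH^k(X;P)\to H^k(X^\circ)$ is surjective for $k=n$ and bijective for $n<k\leq2n-2$.

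In particular, $\bH^n(X;P)$ is a blended factorization of $H^n(X)\to H^n(X^\circ)$. Comparison with (\ref{HI}) gives the isomorphisms for $2\leq k\leq2n-2$. Suppose that $\Sigma$ is one point. Then both groups are $\bQ$ for $k=0$. Moreover $\bH^0(X;P)\to H^0(L)$ is onto, and $H^{2n-1}(X^\circ)\to H^{2n-1}(L)$ is zero because $L$ is a connected boundary. So the same arguments cover $k=1$ and $k=2n-1$.

\medskip
{\it (f)} Since $c\geq2m$, local systems on $\Sigma$ have no cohomology in degrees greater than $c$. By (\ref{stalks}), the obstruction to splitting $\cH^0=\bQ_\Sigma$ off $i^*P$ lies in such a group of degree $c+1$, so it vanishes. Choose a retraction, and complete it to a triangle
\[
P'\lra P\lra i_*\bQ_\Sigma\overset{+1}{\lra}.
\]
The cone of $P'\to Rj_*\bQ_{X^\circ}$ has the form $i_*G$. Here $\cH^c(G)=0$, and $\cL\to G$ is an isomorphism on all other cohomology sheaves. So $G$ lives in degrees $0$, $c-1$ and $2c-1$. The obstructions to a retraction $G\to\tau_{<c}G$ lie in cohomology groups of $\Sigma$ of degrees $c+1$ and $2c$, so they vanish as well.

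Let $\cI[1]$ be the cone of the resulting map $Rj_*\bQ_{X^\circ}\to i_*\tau_{<c}G$. Then $\cI$ is an intersection space complex, and the octahedral axiom gives a triangle
\[
P'\lra\cI\lra i_*\cH^{2c-1}(\cL)[1-2c]\overset{+1}{\lra}.
\]
By the two triangles, $\bH^k(X;P')$ equals $\bH^k(X;P)$ for $k\geq2m+2$, and it equals $\bH^k(X;\cI)$ for $k\leq2c-2$.
\end{proof}

\subsection{On the semisimplicity assumption}\label{ss}
In this section $X$ is a projective hypersurface of dimension $n\geq3$ with one singular point $x$, and $\pi$ is regular. Put $V=V(\pi)=H^n(F_x)_1$. The complex of \cite{BBM} is
\[
\cI\cS_X=\Psi/\var\big((T-1)\Phi\big).
\]

\begin{lem}\label{projector}
If $\Psi^H$ has a direct summand $M$ in $\MHM(X)$ with $\rat M\simeq\cS$, then the mixed Hodge structure $V$ has an idempotent endomorphism with image $\Ker N$.
\end{lem}

\begin{proof}
The map $\beta_\Psi:H^0(i^!\Psi^H)\to H^0(i^*\Psi^H)$ is zero on the part coming from $M$, since $\beta_\cS=0$. It is bijective on the part coming from the complement of $M$, which is supported at $x$. So $\Ker\beta_\Psi$ is a direct summand of the mixed Hodge structure $H^0(i^!\Psi^H)$. This kernel lies in the unipotent part, which $\Var$ identifies with $V(1)$, and there it equals $\Ker N$.
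\end{proof}

\begin{prop}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item The local monodromy is semisimple in the eigenvalue $1$.
\item $\cI\cS_X\simeq\cS$.
\item $\cI\cS_X$ is isomorphic to a direct summand of $\Psi$.
\item $\cI\cS_X$ is self-dual.
\item For uncountably many $\lambda\in\bC^*$, the nearby cycle mixed Hodge module of $\lambda\pi$ has a direct summand with underlying perverse sheaf $\cS$.
\end{enumerate}
If they hold, then the property in (5) holds for all $\lambda$.
\end{prop}

\begin{proof}
Assume (1). Then $\im(T-1)$ is the non-unipotent part of $\Phi$, which $\var$ identifies with the non-unipotent part of $\Psi$. So $\cI\cS_X\simeq\Psi_1$, and $\Psi_1\simeq\cS$ by Theorem \ref{main}(d) and the Krull--Schmidt theorem. Since $\Psi_1$ is a summand in $\MHM(X)$, we get (2), and also (5) for all $\lambda$.

Clearly (2) implies (3). Under (3), $\cI\cS_X$ is the sum of $\cS$ and a skyscraper sheaf, which gives (4).

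By (\ref{canvar}) and (\ref{beta}), we have $(\cI\cS_X)^!=\Phi/(T-1)\Phi$ and $(\cI\cS_X)^*=\Phi/(T-1)^2\Phi$. Under (4) these have the same dimension. So $T-1$ and $(T-1)^2$ have the same rank, which is (1).

Finally assume (5). There are only countably many rational idempotents $r$ of $V$ with image $\Ker N$. By Lemmas \ref{unit} and \ref{projector}, one of them preserves $e^{\kappa N}F^\bullet$ for infinitely many $\kappa$. After rescaling $\pi$, we may assume that $\kappa=0$ is one of these values. Since $e^{\kappa N}$ is the identity on $\Ker N$, the map $re^{\kappa N}$ preserves $F^\bullet$ for all of them. It is polynomial in $\kappa$, so every $rN^k$ preserves $F^\bullet$. But $rN^k$ has type $(-k,-k)$, so it vanishes for $k\geq1$. If $N\neq0$ on $V$, its last nonzero power satisfies $rN^k=N^k$, a contradiction. This proves (1).
\end{proof}

\subsection{On naturality}\label{natural}
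In a topologically locally trivial algebraic family of varieties $X_b$ with isolated singularities, the restriction maps
\[
\rho_b:H^n(X_b)\lra H^n(X_b^\circ)
\]
form, at least over a dense Zariski open set, a morphism $\rho$ of variations of mixed Hodge structure. By (\ref{HI}), each $HI^n(X_b)$ is a blended factorization of $\rho_b$. By Theorem \ref{main}(e), for smoothable complete intersection singularities it can be made into one in the category of mixed Hodge structures. We show that these cannot be fitted together. In (a) below, a variation is only required to be holomorphic and to satisfy Griffiths transversality.

\begin{thm}\label{nogo}
For every $n\geq3$ there is a topologically locally trivial algebraic family of hypersurfaces $X_b\subset\bP^{n+1}$, over a smooth irreducible variety $B$, such that each $X_b$ has exactly one singular point and the following hold.

\smallskip\noindent
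(a) There is no nonempty open subset of $B$, in the classical topology, over which $\rho$ has a blended factorization in the category of variations of mixed Hodge structure.

\smallskip\noindent
(b) There is no dominant morphism $B'\to B$ from a smooth variety such that the pullback of $\rho$ has a blended factorization in the category of local systems.

\smallskip\noindent
(c) Let $b$ lie outside a certain countable union of proper subvarieties of $B$. Then for every regular smoothing of $X_b$, no direct summand $M$ of $\Psi^H$ in $\MHM(X_b)$ satisfies $\dim\bH^{k-n}(X_b;M)=\dim HI^k(X_b)$ for all $k\neq2n$.
\end{thm}

The family is built from a plane curve. Choose three unitary coordinate systems $(x_k,y_k)$ on $\bC^2$, with $x_1,x_2,x_3$ pairwise non-proportional. For $u\in\bT:=(\bC^*)^3$, put
\[
p_u=\prod_{k=1}^3\big(x_k^2-u_k^7\,y_k^3\big).
\]
Each germ $\{p_u=0\}$ consists of three cusps with distinct tangents. So the Milnor number is constant, and the groups $H_1(F_{p_u})$ form a local system on $\bT$.

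\begin{lem}\label{curve}
The monodromy of $H_1(F_{p_u})$ around $u_k=0$ is $1+\nu_k$, where $\nu_k(a)=\zeta_k(a)\delta_k$ for classes $\delta_k$ and linear forms $\zeta_k$ with the following properties.
\begin{itemize}
\item[(i)] Up to scalars, the only linear relation among the $\delta_k$ is $\sum\delta_k=0$, and the only one among the $\zeta_k$ is $\sum\zeta_k=0$.
\item[(ii)] $\zeta_l(\delta_k)=0$, $\ T\delta_k=-\delta_k$ and $\zeta_k\circ T=-\zeta_k$, for all $k$ and $l$.
\end{itemize}
Moreover, $T^{42}=1+\nu_1+\nu_2+\nu_3$.
\end{lem}

\begin{proof}
We may assume $|u_k|=1$ for all $k$. Let $S$ be the sphere of radius $\varepsilon$. Fix a small $r>0$ such that the solid tori $U_k=S\cap\{|x_k|\leq2r\varepsilon\}$ are disjoint, and take $\varepsilon<r^2$. Outside $U_k'=S\cap\{|x_k|<r\varepsilon\}$ we have $|y_k^3|<|x_k^2|$. So the $k$-th branch meets $S$ inside $U'_k$. On the closure $O$ of $S\setminus\bigcup U_k$, the function $p_u$ is homotopic to $(x_1x_2x_3)^2$ through nonvanishing functions, simultaneously for all $u$. Each branch is transverse to all spheres, so $\varepsilon$ is a Milnor radius for all $u$. We may therefore replace the Milnor fiber by the infinite cyclic cover
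\[
Y_u=\{(z,\vartheta)\in S\times\bR\ :\ p_u(z)\in e^{\sqrt{-1}\vartheta}\,\bR_{>0}\}\;\cong\;F_{p_u}\times\bR ,
\]
on which $T$ is the deck transformation.

On $\partial U_k$, the function $p_u$ is homotopic to $x_k^2y_k^4$. The induced map $\pi_1(\partial U_k)\to\bZ$ has image $2\bZ$. Its kernel is generated by an orbit $\gamma_k$ of the circle action
\[
\lambda\cdot(x_k,y_k)=(\lambda^2x_k,\lambda^{-1}y_k),\qquad|\lambda|=1 .
\]
So the preimage of $\partial U_k$ in $Y_u$ consists of two cylinders $Z_k^\pm$, with core curves $\gamma_k^\pm$ lifting $\gamma_k$. The preimage of $O$ also has two components $O^\pm$, and we choose the labels so that $\partial O^\pm=\bigcup_kZ_k^\pm$. The map $T$ exchanges the signs. The preimage of $U_k$ is connected, since $U_k$ contains a meridian of the $k$-th branch.

Put $\delta_k=\gamma_k^+-\gamma_k^-$. Let $\zeta_k(a)$ be the algebraic number of times that the cycle $a$ leaves $O^+$ through $Z_k^+$. Since $Z_k^+\cup Z_k^-$ separates $Y_u$, the cycle leaves $O^-$ through $Z_k^-$ exactly $-\zeta_k(a)$ times. The curves $\gamma_k^\pm$ can be pushed off all the cylinders. This proves (ii).

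The dual graph of our decomposition of $Y_u$ is the complete bipartite graph $K_{2,3}$, and $H_1(Y_u)$ maps onto its first homology. So $\sum\zeta_k=0$ is the only relation among the $\zeta_k$. Up to orientation, the cycles $\sum_k\gamma_k^\pm$ are homologous to the boundaries of lifts of the surface $O\cap\{x_1x_2x_3\in\bR_{>0}\}$. So $\sum\delta_k=0$. The cylinder $Z_k^+$ cuts the Milnor fiber in a cycle homologous to $\pm\gamma_k^+$. Hence the intersection form of the fiber satisfies $\gamma_k^+\cdot a=\pm\zeta_k(a)$. Applying $T$, we get $\delta_k\cdot a=\pm2\zeta_k(a)$. So $\delta_1$ and $\delta_2$ are independent, which proves (i).

Now replace $u_k$ by $e^{\sqrt{-1}\theta}u_k$, with $0\leq\theta\leq2\pi$. Let $\chi$ be a smooth function of $|x_k|$, equal to $1$ on $U'_k$ and to $0$ outside $U_k$. Letting $\lambda=e^{\sqrt{-1}\theta\chi}$ act as above defines an isotopy of $S$. On $U'_k$, the isotopy and the change of $u_k$ together multiply the $k$-th factor of $p_u$ by exactly $e^{4\sqrt{-1}\theta}$. So the isotopy follows the link. Along the same paths, each of the other two factors has winding number $-2$. Hence the lift of the isotopy to the covers ends at the identity over $U'_k$, and it also does so outside $U_k$. Over the collar $U_k\setminus U'_k$, its end map adds one copy of $\gamma_k^\pm$ to a path for each inward crossing. So it acts on homology by $a\mapsto a+\zeta_k(a)\delta_k$.

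Finally, $p_u(\lambda^7z)=\lambda^{42}p_{\lambda u}(z)$ for $z\in\bC^2$. So the diagonal loop in $\bT$ has monodromy $T^{42}$. It also has monodromy $\prod(1+\nu_k)$, which equals $1+\sum\nu_k$ by (ii).
\end{proof}

On $\bC^{n+1}$, put
\[
f_u=p_u(z_0,z_1)+z_2^4+z_3^4+z_4^2+\dots+z_n^2 .
\]
Let $V$ be a fiber of the local system $V(f_u)$ on $\bT$.

\begin{lem}\label{obstruction}
The monodromy of $V$ around $u_k=0$ is $1+N_k$, where $N_1,N_2,N_3$ are linearly independent and
\begin{equation}\label{Nk}
N_kN_l=0,\quad 42N=N_1+N_2+N_3,\quad\Ker N\subset\Ker N_k,\quad\im N_k\subset\im N .
\end{equation}
The map $N:V\to V$ is not formal as a morphism of $\bQ[\pi_1\bT]$-modules. Its complexification is not formal as a morphism of $\bC[\xi_1,\xi_2,\xi_3]$-modules, where $\xi_k$ acts by $N_k$.
\end{lem}

\begin{proof}
Let $\nu=\sum\nu_k$. By Lemma \ref{curve}, the $\nu_k$ are linearly independent and all their products vanish. Also $\nu(a)=0$ if and only if the three numbers $\zeta_k(a)$ are equal, that is, zero. So $\Ker\nu=\bigcap\Ker\nu_k$, and $\im\nu$ is the span of the $\delta_k$. In particular, the expressions $\nu_k\nu^{-1}\nu_l$ are well defined. The equation $\nu(a)=\delta_2$ means that $(\zeta_1,\zeta_2,\zeta_3)(a)=(-\frac13,\frac23,-\frac13)$. This and the symmetric statement give
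\[
\nu_1\nu^{-1}\nu_2=-\tfrac13\,\zeta_2(\cdot)\,\delta_1\;\neq\;-\tfrac13\,\zeta_1(\cdot)\,\delta_2=\nu_2\nu^{-1}\nu_1 .
\]

Let $f'=f_u-p_u$. The Sebastiani--Thom isomorphism $H_n(F_{f_u})\simeq H_1(F_{p_u})\otimes H_{n-2}(F_{f'})$ respects $T$. By its sheaf-theoretic form \cite{Ma}, it is an isomorphism of local systems on $\bT$. The monodromy of $f'$ has finite order. It has the eigenvalue $-1$, because that of $z_2^4+z_3^4$ has both eigenvalues $\pm1$. By Lemma \ref{curve}(ii), the $\nu_k$ vanish on all generalized eigenspaces of $T$ except the one for $-1$. So the properties found above hold for the operators $\nu_k\otimes1$ on $H_n(F_{f_u})_1$. They are preserved by transposition. This proves the linear independence, the relations (\ref{Nk}), and
\begin{equation}\label{massey}
N_1N^{-1}N_2\neq N_2N^{-1}N_1 .
\end{equation}

Let $R$ be either of the two rings. In the group ring, let $1+\xi_k$ be the standard generators. By (\ref{Nk}), the $\xi_k$ annihilate $\Ker N$ and $\Cok N$. We compute the Yoneda class with the Koszul resolution $R\otimes\Lambda^\bullet\langle e_1,e_2,e_3\rangle\otimes\Cok N$ of $\Cok N$. All differentials of the complex of $R$-linear maps from it to $\Ker N$ vanish. Choose linear sections $a\mapsto\tilde a$ of $V\to\Cok N$ and $N^{-1}$ of $V\to\im N$. The identity of $\Cok N$ lifts to a chain map from the resolution to $\Ker N\to V\to V$, namely
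\[
a\mapsto\tilde a,\qquad e_k\otimes a\mapsto N^{-1}N_k\tilde a,\qquad
e_k\wedge e_l\otimes a\mapsto(N_kN^{-1}N_l-N_lN^{-1}N_k)\tilde a .
\]
The last component is the Yoneda class. It is nonzero by (\ref{massey}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
{\it The family.} Let $\mu$ be the Milnor number of $f_u$. Choose distinct primes $a_0,\dots,a_n>\mu+1$, and put $h_0=\sum z_k^{a_k}$. The monodromy of $h_0$ does not have the eigenvalue $1$, so the intersection form on $H_n(F_{h_0})$ is nondegenerate. Let $h=h_0+h_1$, where $h_1$ is a general form of degree $d$. We take $d$ larger than all $a_k$, and so large that the germ $h$ is right equivalent to $h_0$. For $b=(u,\tau)\in\bT\times\bC$, put
\[
f_b=f_u+\tau h .
\]
By finite determinacy, the germ $f_b$ is right equivalent to $f_u$. So by (N1) the $V(f_b)$ form an admissible variation $\cV$ on $\bT\times\bC$. Its monodromy is given by Lemma \ref{obstruction}, and by (N2) its Hodge filtration is
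\begin{equation}\label{orbit}
F^\bullet(w)=\Big(1+\sum w_kN_k\Big)F^\bullet,\qquad u_k=e^{2\pi\sqrt{-1}w_k}.
\end{equation}

For $\tau\neq0$, let $X_b\subset\bP^{n+1}$ be the closure of $\{f_b=0\}$. Let $B\subset\bT\times\bC^*$ be the set of $b$ for which the origin is the only singular point of $X_b$. Since the Milnor number is constant, no other singular point can approach the origin, so $B$ is Zariski open. For a fixed $u$, the linear system of degree $d$ spanned by $f_u+h_0$ and all forms $h_1$ has the origin as its only base point. So $(u,1)\in B$ for general $h_1$, by Bertini's theorem.

The closures $X_{b,s}$ of $\{f_b=s\}$ form a regular smoothing of $X_b$. Apply the nearby and vanishing cycle functors in $s$ to the total family, and push forward to $B$. After shrinking $B$, the family $X_b$ is topologically locally trivial, and all groups and maps considered below form variations of mixed Hodge structure and morphisms between them.

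\medskip
{\it Reduction to the local problem.} We claim that $H_n(F_{f_b})\to H_n(X_{b,s})$ is injective. Its rank is constant on $B$, so we may take $|\tau|$ large. Then $\tau^{-1}f_b$ is a small deformation of $h$. So $F_{f_b}\subset F'\subset X_{b,s}$, where $F'$ is diffeomorphic to the Milnor fiber of $h$. The map $H_n(F_{f_b})\to H_n(F')$ is injective, because a distinguished basis of vanishing cycles of $f_b$ extends to one of $h$. The map $H_n(F')\to H_n(X_{b,s})$ is injective, because it preserves a nondegenerate form. This proves the claim. Dually, $H^n(X_{b,s})\to H^n(F_{f_b})$ is onto.

Let $H$ be the variation with fibers $\bH^0(X_b;\Psi_1)$. The first sequence in (\ref{canvar}), and the local cohomology sequence of $\Psi_1$ at the singular point, give exact sequences
\[
0\to H^n(X_b)\to H\overset{\can}{\lra}\cV\to0,\qquad
0\to\cV(1)\overset{\Var}{\lra}H\to H^n(X_b^\circ)\to0 .
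\]
Here we used the claim, and the vanishing of $H^{n+1}(F_{f_b},\partial F_{f_b})=H_{n-1}(F_{f_b})$. Let $H_1,H_2\subset H$ be the two subvariations in these sequences. Then $H_1\to H/H_2$ is $\rho$, and $H_2\to H/H_1$ is $N:\cV(1)\to\cV$. By Lemma \ref{formal}, if an exact functor takes $\rho$ to a morphism with a blended factorization, then it takes $N$ to a formal morphism.

\medskip
{\it (a)} Let $b$ be a point of the open set. For a variation on this set, the fiber of $\Gr_F$ at $b$ is a $\bC[\xi_1,\xi_2,\xi_3]$-module, where $\xi_k$ acts by $\Gr_F\nabla_{\partial/\partial w_k}$. This functor is exact, so it preserves blended factorizations. By (\ref{orbit}), $\xi_k$ acts on $\Gr_F\cV_b$ by $\Gr_FN_k$. The operators $N_k$ and $N$ have type $(-1,-1)$. So Deligne's bigrading identifies $\Gr_F\cV_b$, with these graded operators, with $(V_\bC,N_k,N)$. Hence the functor takes $N$ to the second morphism of Lemma \ref{obstruction}, which is not formal.

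\medskip
{\it (b)} The local systems $\Ker N$ and $\Cok N$ are constant, and $\bT\times\bC$ is aspherical. So the Yoneda class of $N$ in the category of sheaves on $\bT\times\bC$ is the nonzero element of
\[
H^2(\bT)\otimes\Hom(\Cok N,\Ker N)
\]
found in Lemma \ref{obstruction}. It suffices to show that $H^2(\bT)\to H^2(B')$ is injective. A nonzero class in $H^2(\bT;\bC)$ is represented by a nonzero form $\sum c_{kl}\,d\log u_k\wedge d\log u_l$. As $B'\to\bT$ is dominant, the pullback of this form is nonzero. It has logarithmic poles on a normal crossing compactification of $B'$, and nonzero global logarithmic forms have nonzero cohomology classes \cite[3.2.13--14]{D1}.

\medskip
{\it (c)} Suppose that such a summand $M$ exists for some regular smoothing of $X_b$. By the Krull--Schmidt theorem, $\rat M$ is a skyscraper sheaf, or the sum of $\cS$ and a skyscraper sheaf. The dimensions in degrees $0$ and $n$, together with Theorem \ref{main}(e), force $\rat M\simeq\cS$.

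In suitable coordinates on $\wti X$ at the singular point, $\pi=vf_b$ for a unit $v$. By Lemma \ref{unit}, (\ref{Nk}) and (\ref{orbit}), the Hodge filtration of $V(\pi)$ is $F^\bullet(w')$ for some $w'\in w+\bC\cdot(1,1,1)$. By Lemma \ref{projector}, it is preserved by a rational idempotent $r$ with image $\Ker N$. The $N_k$ vanish on $\Ker N$ and take values in it. It follows that
\[
r\Big(1+\sum w'_kN_k\Big)=r+\sum w'_kN_k
\]
preserves $F^\bullet$. If this holds for $w'$ and $w''$ with the same $r$, then $\sum(w'_k-w''_k)N_k$ preserves $F^\bullet$. This operator has type $(-1,-1)$, so it is zero, and $w'=w''$ by linear independence.

There are only countably many $r$, hence only countably many possible $w'$. So $u$ lies in a countable union of cosets of the diagonal $\bC^*\subset\bT$. The preimages of these cosets in $B$ are the subvarieties to be excluded.
\end{proof}

\begin{rem}
In this family the groups $\bH^0(X_b;\cI\cS_{X_b})$ of \cite{BBM} do form a variation of mixed Hodge structure of rank $\dim HI^n(X_b)$. This is consistent with Theorem \ref{nogo}. The map from $H^n(X_b)$ to these groups kills the nonzero subspace $\Var(\im N)$, whereas $H^n(X_b)\to HI^n(X_b)$ is injective. So here the abstract isomorphism of \cite[Thm.~3.2(a)]{BBM} cannot be chosen compatible with (\ref{twomaps}).
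\end{rem}

\end{document}
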